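# Rigidity of Grauert tubes over homogeneous Riemannian manifolds up to the maximal radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all non-rigid Grauert tubes of finite radius, the maximal radius included, over homogeneous Riemannian manifolds, and more generally over manifolds on which the identity component of the isometry group acts cocompactly. The exceptions are the tubes of one particular radius over an explicit family of solvable groups. This family contains the non-compact symmetric spaces of rank one, all Damek–Ricci spaces, and continuous families of other spaces. We also show that the tube of radius $\pi/3$ over real hyperbolic space, which is rigid, has a second, inhomogeneous center.

## 1. Introduction

This article settles the rigidity problem for Grauert tubes over homogeneous Riemannian manifolds at every finite radius.

All Riemannian manifolds are assumed connected, complete and real-analytic. A complex structure on $T^rX=\{v\in TX:|v|<r\}$ is *adapted* if the maps $s+it\mapsto t\gamma'(s)$ are holomorphic for all geodesics $\gamma$. Such a structure is unique when it exists ([GS], [LS]), and $T^rX$ is then the *Grauert tube* with center $X$. The largest possible radius is denoted by $r_{max}(X)$. The tube is *rigid* if every automorphism is the differential of an isometry of $X$.

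Burns and Hind [BH] proved rigidity for compact $X$ and all finite $r$. For $r<r_{max}$ and tubes not covered by the ball, rigidity was proved by Kan and Ma [KM] for symmetric spaces and by Kan [K1] for homogeneous spaces. In [K2], Kan extended this to *quasi-homogeneous* manifolds, those for which $X/Isom_0(X)$ is compact. The arguments of [K1] and [K2] use the strictly pseudoconvex boundary, which need not exist when $r=r_{max}$. Rigidity can indeed fail there. Burns, Halverscheid and Hind [BHH] showed that a tube over an irreducible symmetric space of non-compact type is rigid or Hermitian symmetric, and that the maximal tubes in rank one are Hermitian symmetric.

To describe all the exceptions, let $\mathfrak n=\mathfrak v\oplus\mathfrak z$ be an orthogonal sum of Euclidean spaces, either of which may be zero. Give it a Lie bracket with $[\mathfrak v,\mathfrak v]\subset\mathfrak z$ and $[\mathfrak n,\mathfrak z]=0$. Let $N$ be the simply connected group, and let $g_{\mathfrak v},g_{\mathfrak z}$ be the left-invariant extensions of the two inner products. The metric
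$$\frac{da^2}{a^2}+\frac{g_{\mathfrak v}}{a}+\frac{g_{\mathfrak z}}{a^2}\qquad\text{on }\mathbb R_+\times N\tag{1.1}$$
is homogeneous under $N$ and the dilations $(a,x,y)\mapsto(\lambda a,\sqrt\lambda\,x,\lambda y)$. We call this space **exceptional** if
$$|[x,x']|\le |x|\,|x'|\qquad\text{for all }x,x'\in\mathfrak v.\tag{1.2}$$

The main result is Theorem 6.3. *A Grauert tube of finite radius over a quasi-homogeneous manifold, rescaled to have radius $\pi/2$, is non-rigid if and only if its center is exceptional. Every exceptional space has a tube of radius $\pi/2$.*

For $\mathfrak z=0$ the tube is the ball. For $\mathfrak z\ne0$ its radius is maximal. Groups $N$ of Heisenberg type give the Damek–Ricci spaces, whose complex crowns were studied in [CK]. Since (1.2) is only an inequality, there are many further exceptions.

In Theorem 6.4 we show that, for a rigid tube, the center is unique among centers $Y$ that have a cocompact isometry group or for which the radius is below $r_{max}(Y)$. One would expect no condition on $Y$ to be needed, and none is stated in [K1, Theorem 7.6]. Theorem 7.1 shows that this expectation is false.

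In §2 we collect general properties of tubes. In §3 we study complete holomorphic vector fields, and in §4 we show that a non-isometric one forces $X$ to be exceptional. The exceptional tubes are constructed in §5. Rigidity and uniqueness are proved in §6, and §7 gives the tube with two different centers.

## 2. General properties of $T^rX$

Rescaling the metric does not change the adapted structure, so we take $r=\pi/2$ and put $\Omega=T^{\pi/2}X$. Write $I=Isom(X)$, with identity component $I_0$, and set
$$u(v)=|v|,\qquad \sigma(v)=-v,\qquad \Sigma=\{s+it:|t|<\pi/2\}.$$
A unit speed geodesic $\gamma$ gives a holomorphic *leaf* $\hat\gamma:\Sigma\to\Omega$, $\hat\gamma(s+it)=t\gamma'(s)$.

We use the following facts from [GS], [LS].

- The function $u$ is plurisubharmonic, $u^2$ is strictly plurisubharmonic, and $\sigma$ is antiholomorphic.
- With $d^c\psi=-d\psi\circ J$, the form $-\frac12d^cu^2$ is the canonical one-form $\vartheta$ of $TX\cong T^*X$.
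- The sectional curvatures of $X$ are at least $-1$.

Since $u^2$ is bounded, $\Omega$ is Kobayashi hyperbolic [S]. Hence $Aut(\Omega)$ is a Lie group with compact isotropy groups.

**Lemma 2.1.** *If $F:\Sigma\to\Omega$ is holomorphic and $F(\mathbb R)\subset X$, then $|F'(s)|\le1$ for $s\in\mathbb R$. A biholomorphism between tubes of radius $\pi/2$ that maps center onto center is the differential of an isometry.*

*Proof.* The bounded subharmonic function $u\circ F$ vanishes on $\mathbb R$. The Phragmén–Lindelöf principle gives $u(F(s+it))\le|t|$, and the first claim follows as $t\to0$. Apply it to the images of leaves under the biholomorphism and its inverse. The restriction to the center is then an isometry, and it determines the map. ∎

The second claim is [K1, Theorem 4.1].

We regard holomorphic vector fields as real fields. Let $B$ be one that is tangent to $X$, and put $b(s)=\langle B(\gamma(s)),\gamma'(s)\rangle$. The leaves lie in the kernel of the Levi form of $u$, so $2i\,\partial u(B)=du(JB)+i\,du(B)$ is holomorphic along $\hat\gamma$ for $t>0$. As $t\to0$ it tends to $b(s)$. By reflection, $b$ extends holomorphically to $\Sigma$, and
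$$du(JB)=\operatorname{Re}b(z),\qquad du(B)=\operatorname{Im}b(z)\qquad\text{at }\hat\gamma(z),\ \operatorname{Im}z>0.\tag{2.1}$$

Until the end of §4, $X$ is quasi-homogeneous. Let $\Delta$ be the unit disc.

**Lemma 2.2.** *$\Omega$ is taut. More precisely, let $K\subset\Omega$ be compact and $\rho<1$. The points $F(\zeta)$, where $F:\Delta\to\Omega$ is holomorphic, $F(0)\in K$ and $|\zeta|\le\rho$, lie in a compact set.*

*Proof.* By hyperbolicity, all these maps send a fixed small disc about $0$ into a fixed compact set. The two-constants theorem then gives $u\circ F\le c<\pi/2$ on $|\zeta|\le\rho$, uniformly in $F$. The group $I_0$ is cocompact on $\{u\le c\}$, so there the Kobayashi metric dominates a multiple of the Sasaki metric. Thus the curves $F([0,\zeta])$ have bounded length. ∎

## 3. Complete holomorphic vector fields

Let $\mathfrak p$ be the space of holomorphic fields $B$ tangent to $X$ for which $JB$ is complete. Decomposing under $\sigma$ and using Lemma 2.1, we find that the Lie algebra of $Aut(\Omega)$ is $\operatorname{Lie}(I)\oplus J\mathfrak p$. So $\mathfrak p$ is a finite-dimensional $I$-module, and $Aut_0(\Omega)=I_0$ exactly when $\mathfrak p=0$.

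For $B\in\mathfrak p$, let $(-\mathcal T_-(p),\mathcal T_+(p))$ be the interval of existence of the trajectory of $B$ through $p\in\Omega$. The complex flow $e^{\tau B}p$ is defined and holomorphic for $-\mathcal T_-(p)<\operatorname{Re}\tau<\mathcal T_+(p)$. For Stein manifolds the next lemma is due to Forstnerič [F].

**Lemma 3.1.** *Each of $\mathcal T_\pm$ is plurisuperharmonic or identically $+\infty$.*

*Proof.* The function $\mathcal T_+$ is positive and lower semicontinuous. Let $F:\overline\Delta\to\Omega$ and $h:\overline\Delta\to\mathbb C$ be holomorphic, with $0<\operatorname{Re}h<\mathcal T_+\circ F$ on $\partial\Delta$. Let $\tau_0$ be the supremum of the $\tau\le1$ for which $\tau\operatorname{Re}h<\mathcal T_+\circ F$ on $\overline\Delta$.

Consider the discs $F_\tau=e^{\tau hB}F$ for $\tau<\tau_0$. Their values near $\partial\Delta$ stay in a compact set. By Lemma 2.2, so do their values at each point of $\Delta$. Hence every trajectory continues beyond $\tau_0$, which forces $\tau_0=1$ and $\operatorname{Re}h<\mathcal T_+\circ F$ on $\overline\Delta$. For $\mathcal T_-$, replace $B$ by $-B$. ∎

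Fix $o\in X$, and let $\|B\|_x$ be the maximum of $|B|$ on the unit ball of $X$ about $x$. These norms on $\mathfrak p$ are $I$-equivariant. By finite dimensionality and cocompactness, $B$ and its first derivatives are bounded by $C\|B\|_x$ on a ball of fixed radius about $x$ in $\Omega$. For the same reason,
$$\mathcal T_\pm(x)\ge c/\|B\|_x,\qquad u(e^{i\tau B}x)\le C|\tau|\,\|B\|_x\quad(x\in X,\ \tau\in\mathbb R).\tag{3.1}$$

**Lemma 3.2.** *For each $B\in\mathfrak p$ there is $C$ with $\|B\|_x\le Ce^{d(o,x)}$.*

*Proof.* Parametrize the leaves through $o$ by $\zeta=\tanh(z/2)\in\Delta$. On $|\zeta|\le1/2$ the functions $\mathcal T_\pm$ have a positive lower bound independent of the leaf. By superharmonicity they are at least $c\log(1/|\zeta|)$ for $|\zeta|\ge1/2$. Hence $\mathcal T_\pm(x)\ge ce^{-d(o,x)}$ on $X$.

The complex flow shows that the Kobayashi length of $B(x)$ is at most $1/\min\mathcal T_\pm(x)$. By cocompactness, this length dominates a multiple of $|B(x)|$. ∎

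**Proposition 3.3.** *If $B\in\mathfrak p$, then $b''=b$ along every unit speed geodesic.*

*Proof.* For real $\tau$, the function $u(e^{i\tau B}\hat\gamma(s+it))-t$ is bounded and subharmonic on $0<t<\pi/2$. Its upper limits on $t=\pi/2$ are non-positive. On $t=0$ it is at most $C|\tau|\cosh s$, by (3.1) and Lemma 3.2. So it is at most $C|\tau|\cosh s\cos t$ throughout.

Divide by $|\tau|$, let $\tau\to0^\pm$, and use (2.1). This gives $|\operatorname{Re}b|\le C\cosh s\cos t$ on $\Sigma$. Therefore $C\cosh s\cos t+\operatorname{Re}b$ is a non-negative harmonic function on $\Sigma$ that vanishes continuously on both boundary lines. By the Herglotz representation it is a combination of $e^{\pm s}\cos t$. ∎

In particular, a field in $\mathfrak p$ that is bounded on $X$ is zero. Now put
$$\mathcal C=\{B\in\mathfrak p:\ \langle\nabla_vB,v\rangle\le-|\langle B,v\rangle|\ \text{ for all unit }v\in TX\}.$$
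This is a closed, convex, $I$-invariant cone containing no line.

**Proposition 3.4.** *If $\mathfrak p\ne0$, then $\mathcal C\ne\{0\}$.*

*Proof.* We first find a nonzero field with $\mathcal T_+\equiv\infty$. Take $B\in\mathfrak p$ and $x_0\in X$ with $B(x_0)\ne0$. By hyperbolicity, one of $\mathcal T_\pm(x_0)$ is finite. Multiplying $B$ by a real number, assume $\mathcal T_-(x_0)=2$.

The map $x(\tau)=e^{(\tau-2)B}x_0$ is holomorphic for $0<\operatorname{Re}\tau<2$. Lemma 2.1, applied with $\tau=\frac4\pi\arctan e^z$, gives $d(x(\tau),x(1))\le\log(2/\tau)$ for $0<\tau\le1$. Since $\mathcal T_-(x(\tau))=\tau$, Lemma 3.2 and (3.1) give
$$c/\tau\le\|B\|_{x(\tau)}\le C/\tau .$$

Let $\tau\le1/2$. By Gronwall's inequality, every trajectory starting within distance $c\tau^{C}$ of $x(\tau)$ in $\Omega$ stays close to the curve $x$ for time $1-\tau$. So $\mathcal T_+\ge1/2$ on this small ball. Comparing with a logarithm on complex lines in a coordinate ball, we get $\mathcal T_+\ge c/\log(1/\tau)$ on a ball of fixed radius about $x(\tau)$.

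Choose $g_\tau\in I_0$ moving $x(\tau)$ into a fixed compact set, and let $B_\tau=\tau\,g_{\tau*}B$. Along a sequence $\tau\to0$, the points $g_\tau x(\tau)$ converge and $B_\tau\to B_\infty\ne0$. Near the limit point, the forward existence time of $B_\tau$ is at least $c/(\tau\log(1/\tau))$, which tends to $\infty$. By tautness the complex trajectories converge. Thus $\mathcal T_+=\infty$ for $B_\infty$ on an open subset of $\Omega$, and hence everywhere by Lemma 3.1.

The functions $e^{\pm z}$ have positive real part on $\Sigma$. So for $\varepsilon>0$ the maps
$$F_\varepsilon(z)=\exp(\varepsilon e^{\pm z}B_\infty)\,\hat\gamma(z)$$
are defined on $\Sigma$ and send $\mathbb R$ into $X$. By Lemma 2.1, $|F_\varepsilon'(0)|\le1=|F_0'(0)|$. Differentiating at $\varepsilon=0^+$ gives $b'(0)\pm b(0)\le0$, that is, $B_\infty\in\mathcal C$. ∎

## 4. The equality $Aut_0(T^rX)=Isom_0(X)$

**Proposition 4.1.** *Suppose $\mathfrak p\ne0$. Then there are a transitive closed subgroup $S\subset I_0$, a character $\chi:S\to\mathbb R_+$ and a positive function $f$ on $X$ such that*
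$$f(gx)=\chi(g)f(x),\qquad|\nabla\log f|=1,\qquad f'''=f'\ \text{ along unit speed geodesics}.$$

*Proof.* **Step 1: an invariant ray.** The Levi and Iwasawa decompositions give $I_0=K'R$. Here $R$ is connected and solvable, and $K'$ has compact image in $GL(\mathfrak p)$, because linear semisimple groups have finite center.

The group $R$ fixes a ray of $\mathcal C$. To see this, choose a chain of subalgebras of $\operatorname{Lie}(R)$, each an ideal of codimension one in the next. Suppose one of them has a common eigenvector in $\mathcal C$. By Lie's lemma, its weight space is invariant under the next one. The additional one-parameter group fixes a ray in the part of $\mathcal C$ lying in this weight space, by Brouwer's theorem. The claim follows by induction.

Let $B$ span such a ray, and let $S\supset R$ be the stabilizer of the ray. Then $I_0/S$ is compact, and so is $X/S$. Put $f=|B|$, so that $f(gx)=\chi(g)f(x)$ for a character $\chi$ of $S$. Since $f$ is unbounded, $\chi$ is non-trivial. It is trivial on $S\cap K'$, so $\chi(S)=\chi(R)=\mathbb R_+$.

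The field $B$ has no zero. Otherwise $JB$ would lie in a compact isotropy algebra, so $\operatorname{ad}(JB)$ would be semisimple. It is also conjugate to all its positive multiples, hence nilpotent. Then $JB$ would be central and fixed by $I_0$, contrary to $\chi\not\equiv1$.

**Step 2: $S$ is transitive.** The quadratic form $Q(v)=-\langle\nabla_vB,v\rangle$ satisfies $Q(v)\ge|\langle B,v\rangle|\,|v|$. If $Q(e)=0$ with $e\ne0$, then $e\perp B$ and $Q(e+\varepsilon B)=O(\varepsilon^2)$, which contradicts this inequality. So $Q$ is positive definite. By cocompactness,
$$c\,f|v|^2\le Q(v)\le Cf|v|^2 .$$
Also,
$$\langle\nabla\log f,\,B/f\rangle=-Q(B)/f^3\le-1.\tag{4.1}$$

Thus $\log f$ decreases along the complete unit field $B/f$ at a rate between $1$ and $C$. Each trajectory crosses each level set $X_\lambda=\{f=\lambda\}$ exactly once, at an angle bounded below. In particular, the level sets are connected.

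Along a trajectory of length $\ell$, the flow of $B$ contracts tangent vectors by a factor at most $e^{-c\ell}$. So the map $X_1\to X_\lambda$ along trajectories has differential of norm $O(\lambda^{c'})$ as $\lambda\to0$, for some $c'>0$. This map commutes with $S_1=\ker\chi$.

Choose a compact set $K_1$ with $S_1K_1=X_1$. Its image $K_\lambda\subset X_\lambda$ satisfies $SK_\lambda=X$, and $\operatorname{diam}K_\lambda\to0$. The orbits of $S$ are closed, so there is only one.

**Step 3.** Now $|\nabla\log f|$ is constant. Applying Lemma 3.2 along a gradient line shows that the constant is at most $1$. Then (4.1) forces $|\nabla\log f|=1$ and $B=-\nabla f$. Proposition 3.3 gives $f'''=f'$. ∎

**Theorem 4.2.** *If $X$ is quasi-homogeneous and $Aut_0(T^{\pi/2}X)\ne Isom_0(X)$, then $X$ is exceptional.*

*Proof.* Take $S$ and $f$ from Proposition 4.1. Let $\nu=\nabla\log f$ and $\Lambda=\nabla\nu$, so that $\nabla_\nu\nu=0$ and $\operatorname{Hess}f=f(\nu\otimes\nu+\Lambda)$. We have
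$$(\nabla_v\operatorname{Hess}f)(v,v)=df(v)|v|^2 .$$
Put $v=\nu+\varepsilon e$ with $e\perp\nu$, and compare the coefficients of $\varepsilon^2$. On $\nu^\perp$ this gives $\Lambda+\nabla_\nu\Lambda+2(\Lambda-\Lambda^2)=1$, that is,
$$\nabla_\nu\Lambda=(2\Lambda-1)(\Lambda-1).$$
The eigenvalues of $\Lambda$ are constant, so $\operatorname{tr}(p(\Lambda)\nabla_\nu\Lambda)=0$ for every polynomial $p$. Taking $p(\Lambda)=(2\Lambda-1)(\Lambda-1)$, we see that both sides of the last display vanish.

Hence $\nu^\perp=\mathcal V\oplus\mathcal Z$, with eigenvalues $1/2$ and $1$. The flow $\psi_s$ of $\nu$ preserves this splitting, and it expands the two summands by $e^{s/2}$ and $e^s$.

Assume $f(o)=1$, and choose a Killing field $A\in\operatorname{Lie}(S)$ with $A(o)=\nu(o)$. Since $S$ commutes with $\psi_s$, we have $e^{sA}o=\psi_s(o)$. Consider the automorphisms $\alpha_s=(e^{-sA})_*$ of $\mathfrak s_1=\operatorname{Lie}(\ker\chi)$, and let $\mathfrak k\subset\mathfrak s_1$ be the isotropy algebra of $o$.

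On $\mathfrak s_1/\mathfrak k=\mathcal V_o\oplus\mathcal Z_o$, the map $\alpha_s$ is the differential of $e^{-sA}\psi_s$. It therefore multiplies lengths by $e^{s/2}$ and $e^s$ on the two summands. On $\mathfrak k$ it is bounded for $s\in\mathbb R$. Indeed, $W\in\mathfrak k$ vanishes on the geodesic $\psi_s(o)$, so $\nabla W$ is parallel along it.

Let $\mathfrak v,\mathfrak z\subset\mathfrak s_1$ be the spectral subspaces of the generator of $\alpha_s$ for real parts $1/2$ and $1$. They map isomorphically onto $\mathcal V_o$ and $\mathcal Z_o$. The only other real part is $0$, so $[\mathfrak v,\mathfrak v]\subset\mathfrak z$ and $[\mathfrak v+\mathfrak z,\mathfrak z]=0$.

The corresponding simply connected group $N$ acts isometrically on $X_1$ with an open orbit, hence transitively. The stabilizer is discrete and invariant under $\alpha_s$, which contracts $N$ as $s\to-\infty$. So the stabilizer is trivial. With $a=1/f$, the metric is therefore (1.1).

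For orthonormal $x,x'\in\mathfrak v$, the formulas of O'Neill and Gauss give sectional curvature $-\frac14-\frac34|[x,x']|^2$. This is at least $-1$, which proves (1.2). ∎

## 5. The exceptional tubes

We complexify the geodesics explicitly, as Halverscheid and Iannuzzi [HI] did for generalized Heisenberg groups.

**Theorem 5.1.** *If $X$ is exceptional, then the adapted complex structure exists on $T^{\pi/2}X$, and this tube is not rigid.*

*Proof.* Use exponential coordinates $(x,y)\in\mathfrak v\oplus\mathfrak z$ on $N$. For $\zeta\in\mathfrak z$ define $j_\zeta$ by $\langle j_\zeta x,x'\rangle=\langle\zeta,[x,x']\rangle$. Condition (1.2) says that $|j_\zeta x|\le|\zeta||x|$. Put $f=1/a$.

**Step 1: complex geodesics.** A unit speed geodesic satisfies
$$x'=aP,\qquad P'=a\,j_\zeta P,\qquad y'=a^2\zeta+\tfrac12[x,x'],\qquad f''=f-m,$$
where $\zeta$ and $m=\frac12|P|^2$ are constant. With $\rho=|\zeta|$, the unit speed condition is $(f-m)^2-f'^2=m^2+\rho^2$.

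Since $f>0$, it follows that $f=m+\alpha e^s+\beta e^{-s}$ with $\alpha,\beta\ge0$. Hence $\operatorname{Re}f>0$ on $\Sigma$, and the geodesic extends holomorphically to $\Sigma$. We obtain a real-analytic map
$$\Phi:T^{\pi/2}X\to\{\operatorname{Re}a>0\}\times N_{\mathbb C},\qquad\Phi(t\gamma'(s))=\gamma(s+it),$$
equivariant under $N$ and the dilations. Let $r_0\in(0,\pi/2]$ be the largest radius for which $\Phi$ is a local diffeomorphism on $T^{r_0}X$. On $T^{r_0}X$ the pulled-back complex structure is adapted.

**Step 2: the vector field.** On $T^{r_0}X$ let $B=\Phi^*\partial_a$ and $V=JB$. Put $\phi=-\log\cos u$ and $\tilde f=(1/a)\circ\Phi$. Since $B=-\nabla f$ on $X$, (2.1) gives, at $t\gamma'(s)$,
$$V\phi=-f'(s)\sin t=-\operatorname{Im}\tilde f,\qquad B\phi=-f''(s)\sin t\tan t.\tag{5.1}$$
For $\omega=dd^c\phi$ we get
$$\iota_V\omega=d^c(V\phi)-d(B\phi)=d(\operatorname{Re}\tilde f-B\phi).$$

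The form $\omega=-d(\frac{\tan u}{u}\vartheta)$ is real-analytic and symplectic on all of $T^{\pi/2}X$. The expression for $B\phi$ in (5.1) is real-analytic there too. So $V$ extends real-analytically to $T^{\pi/2}X$. The first identity of (5.1) persists, and so does the identity saying that $\Phi$ carries the flow of $V$ to $a\mapsto a+i\tau$.

Along a trajectory of $V$, the quantities $\operatorname{Re}a$ and $|a|\cos u$ are therefore constant, where $a$ stands for $a\circ\Phi$. On bounded time intervals, $u$ stays below some $u_0<\pi/2$ and $|a|$ stays away from $0$. The field $|a|V$ is invariant under $N$ and the dilations, so it is bounded on $\{u\le u_0\}$. Hence $V$ is complete. It is not tangent to $X$, so it only remains to prove that $r_0=\pi/2$.

Suppose $r_0<\pi/2$. By homogeneity, $\Phi$ has a critical point $v$ with $|v|=r_0$. The critical set is invariant under $V$, and $u\ge r_0$ on it. Thus $Vu=0$ at $v$. By (5.1), $v$ lies in the hypersurface $M=\{v\perp\partial_a\}$.

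Since $\operatorname{Im}a=0$ on $M$ and $V(\operatorname{Im}a)=1$, the kernel of $d\Phi_v$ is tangent to $M$. We obtain a contradiction by showing that $\Phi|_M$ is an immersion for $0<u<\pi/2$.

**Step 3: a generating function.** Let $v=u\gamma'(0)\in M$, where $\gamma$ starts at $a=a_0$, $x=y=0$, with momenta $P,\zeta$. Then
$$2ma_0+\rho^2a_0^2=1,\qquad 1/a(it)=m+R\cos t,\qquad R=1/a_0-m=m+\rho^2a_0 .\tag{5.2}$$
The functions $\xi=\operatorname{Im}x$ and $\eta=\operatorname{Im}y-\frac12[\operatorname{Re}x,\operatorname{Im}x]$ on $N_{\mathbb C}$ are $N$-invariant. Along $\gamma(it)$, $0\le t\le u$, use the parameter $\ell\in[0,L]$ with $d\ell=a\,dt$, and denote $d/d\ell$ by a dot. The geodesic equations give
$$\ddot\xi=-j_\zeta^2\xi,\qquad\dot\eta=a\zeta-[\xi,j_\zeta\xi],\qquad\ddot a=m+\rho^2a,$$
with $\xi(0)=0$, $\dot\xi(0)=P$, $\eta(0)=0$ and $\dot a(0)=0$.

Thus $a=a_0+R(\cosh\rho\ell-1)/\rho^2$. Here and below, formulas at $\rho=0$ are read by continuity. Set
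$$c=a(L)\cos u>0,\qquad q_0=\rho\coth\rho L,\qquad q=(q_0,\zeta),\qquad D=q_0^2-\rho^2.$$
By (5.2), $c=(1-ma(L))/R=a_0-m(\cosh\rho L-1)/\rho^2$. Consequently
$$a(L)=\frac{cq_0}{\sqrt D}+\frac mD,\qquad\int_0^La\,d\ell=\frac c{\sqrt D}+\frac m{\rho^2}\Big(\frac{q_0}D-L\Big).\tag{5.3}$$

Regard $L=\rho^{-1}\operatorname{artanh}(\rho/q_0)$ as a function of $q$ on the cone $q_0>|\zeta|$. For a fixed endpoint $\xi_1\in\mathfrak v$, put
$$\Gamma(q)=\frac12\min\Big\{\int_0^{L}(|\dot w|^2+|j_\zeta w|^2)\,d\ell:\ w(0)=0,\ w(L)=\xi_1\Big\}.$$
This function is smooth and homogeneous of degree one. For $\xi_1=\xi(L)$ the minimizer is $\xi(\ell)$, and the derivative of the minimum with respect to $L$ is $-\frac12(|\dot\xi|^2-|j_\zeta\xi|^2)=-m$. Moreover,
$$\partial_{q_0}L=-1/D,\qquad\nabla_\zeta L=(q_0/D-L)\,\zeta/\rho^2 .$$
With (5.3) this yields
$$(a(L),-\eta(L))=\nabla_q\big(\Gamma+c\sqrt D\big),\tag{5.4}$$
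where $c$ and $\xi_1$ are held fixed in the differentiation.

The function $\Gamma$ is concave. To see this, substitute $\tau=\sinh\rho\ell/\sinh\rho L$ and $w=\tau h(\tau)$. Then $\ddot\tau=\rho^2\tau$ and $\dot\tau=k:=\sqrt{q_0^2-(1-\tau^2)|\zeta|^2}$. Integration by parts gives
$$2\Gamma=q_0|\xi_1|^2+\min_{h(1)=\xi_1}\int_0^1\tau^2\Big(k\,|h'|^2-\frac{|\zeta|^2|h|^2-|j_\zeta h|^2}{k}\Big)d\tau .$$
The function $k$ is positive and concave in $q$. By (1.2), the numerator of the fraction is a non-negative quadratic form in $\zeta$, so the fraction is convex. Thus $\Gamma$ is a minimum of concave functions.

**Step 4.** Let $\delta$ denote the derivative along a vector in the kernel of $d\Phi|_M$. Then $a(L),\xi(L),\eta(L)$ have zero variation, and (5.4) gives
$$\operatorname{Hess}(\Gamma+c\sqrt D)\,\delta q+\delta c\,\nabla\sqrt D=0 .$$
Pairing with $q$ and using homogeneity gives $\delta c=0$. Pairing with $\delta q$ then gives $\delta q=\lambda q$ for some $\lambda$. Indeed, $\Gamma$ is concave, $c>0$, and $\operatorname{Hess}\sqrt D$ is negative semidefinite with kernel $\mathbb Rq$.

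So $\delta\zeta=\lambda\zeta$ and $\delta L=-\lambda L$. From $\delta\xi(L)=0$ we get $\delta P=\lambda P$, and from $\delta c=0$ we get $\delta a_0=0$. The first equation of (5.2) now forces $\lambda=0$, and then $\delta u=0$. The vector is therefore tangent to an $N$-orbit. Since $N$ acts freely on $N_{\mathbb C}$, it is zero. ∎

## 6. The rigidity of Grauert tubes

Let $X$ again be quasi-homogeneous. It remains to treat automorphisms outside the identity component. We use the repeated reflections of [BH] and the Morse index bound of Andreotti and Frankel [AF].

**Lemma 6.1.** *Suppose $Aut_0(\Omega)=I_0$, and let $F$ be a holomorphic or antiholomorphic automorphism of $\Omega$. If $\psi$ is smooth, plurisubharmonic and invariant under $I_0$ and $\sigma$, then $\sup_X\psi\le\sup_{F(X)}\psi$.*

*Proof.* Since $F$ normalizes $I_0$, the homotopy $H_t(x)=F(tF^{-1}(x))$, $x\in X$, is $I_0$-equivariant. It is therefore proper and stays in $\{u<c\}$ for some $c<\pi/2$. It joins the inclusion $H_1$ to a map $H_0:X\to F(X)$. Suppose that
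$$\sup_{H_0(X)}\psi<m<\max_X\psi.$$

Fix $c'\in(c,\pi/2)$ and let $M=\{u\le c'\}$. We modify $\psi$ on $M$ as follows, keeping these inequalities.

1. Add a small multiple of $u^2$, to make $\psi$ strictly plurisubharmonic. Add also a convex increasing function of $u$ that vanishes for $u\le c$, so that $\psi$ has positive radial derivative on $\partial M$.
2. Subtract a small multiple of the pull-back of a proper function $X\to[0,\infty)$ with bounded gradient and Hessian. Such a function exists because $X$ has bounded geometry. Now $\psi$ is still strictly plurisubharmonic and $\sigma$-invariant, and its superlevel sets in $M$ are compact.
3. Perturb by a function on the base so that $\psi|_X$ has a unique maximum point $x$, which is non-degenerate. By $\sigma$-invariance, $x$ is critical for $\psi$, and the Hessian splits along $T_xX\oplus JT_xX$. It is negative definite on the first summand, hence positive definite on the second.
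4. Perturb away from $x$ so that $\psi$ is Morse on $\{\psi\ge m\}$, the value $m$ is regular, and $x$ is the only critical point on its level.

Put $M_t=\{\psi\le t\}$ and $n=\dim X$, and use homology with coefficients in $\mathbb Z_2$. There is a gradient-like field pointing outward along $\partial M$, and all Morse indices are at most $n$. Hence $H_{n+1}(M,M_t)=0$ for regular values $t\ge m$.

Take $m<t'<\psi(x)<t$, with $t'$ and $t$ close to $\psi(x)$. A large compact domain in $X$ defines a class in $H_n(M_t,M_m)$. The proper homotopy shows that this class vanishes in $H_n(M,M_m)$. Since $H_{n+1}(M,M_t)=0$, it vanishes already in $H_n(M_t,M_m)$. But its image in $H_n(M_t,M_{t'})\cong\mathbb Z_2$ is the class of the descending disc of $x$, which is the generator. This is a contradiction. ∎

**Proposition 6.2.** *If $Aut_0(\Omega)=I_0$, then $Aut(\Omega)=I$.*

*Proof.* Let $F\in Aut(\Omega)$. Put $F_0=\mathrm{id}$ and $F_1=F$, and define
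$$\sigma_k=F_k\sigma F_k^{-1},\qquad F_{k+1}=\sigma_kF_{k-1},\qquad X_k=F_k(X),\qquad c_k=\sup_{X_k}u^2 .$$
Apply Lemma 6.1 to $(u^2+u^2\circ\sigma_k)\circ F_k$ and the map $F_k^{-1}F_{k+1}$. Since $\sigma_k$ fixes $X_k$ and exchanges $X_{k\pm1}$, we obtain
$$2c_k\le c_{k+1}+c_{k-1}.$$
As $c_0=0$, it follows that $c_k\ge kc_1$. But $c_k\le\pi^2/4$, so $c_1=0$. Thus $F(X)\subset X$, and the same holds for $F^{-1}$. Lemma 2.1 completes the proof. ∎

Theorem 4.2, Theorem 5.1 and Proposition 6.2 together prove the main theorem.

**Theorem 6.3.** *Let $(X,g)$ be homogeneous or, more generally, quasi-homogeneous, and let $r\le r_{max}(X)$ be finite and positive. Then $Aut(T^rX)=Isom(X)$ if and only if $(X,(\pi/2r)^2g)$ is not isometric to an exceptional space. Every exceptional space has a Grauert tube of radius $\pi/2$.*

For the uniqueness of the center we need the following form of the Wong–Rosay theorem ([K1, Lemma 2.2 and Theorem 3.1]; see also [GKK]). Let $q$ be a smooth strictly pseudoconvex boundary point of a domain $D$ in a complex manifold. Then the Kobayashi distance from $p$ to the complement of any neighborhood of $q$ tends to infinity as $p\to q$. Moreover, $D$ is biholomorphic to the ball if an orbit of $Aut(D)$ accumulates at $q$.

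**Theorem 6.4.** *Let $T^rX$ be a rigid tube as in Theorem 6.3, and let $F:T^sY\to T^rX$ be a biholomorphism. Then $F(Y)=\{v:d\iota(v)=-v\}$ for an isometry $\iota$ of $X$ with $\iota^2=\mathrm{id}$. If $Y/Isom(Y)$ is compact, or if $s<r_{max}(Y)$, then $F(Y)=X$ and $F$ is the differential of a homothety.*

*Proof.* By hyperbolicity $s$ is finite. Rescale so that $r=s=\pi/2$, and identify the two tubes by $F$. Let $\sigma_Y$ be the involution with fixed set $Y$. By rigidity, $\sigma_Y=d\iota\circ\sigma$ for an isometry $\iota$. This proves the first claim.

The two involutions commute, so $\sigma\sigma_Y$ preserves $Y$. By Lemma 2.1, $X$ has the same description inside $T^sY$. Suppose $X\ne Y$. Neither contains the other, so each contains a whole radial segment $\{tv:0\le t<\pi/2\}$, $|v|=1$, of the tube over the other.

The group $Isom(Y)\subset Aut(\Omega)=I$ preserves $u$. If it is cocompact on $Y$, then $\sup_Yu<\pi/2$, which is a contradiction.

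If $s<r_{max}(Y)$, the segment contained in $X$ converges to a strictly pseudoconvex boundary point $q$ of $T^sY$. It also stays within bounded Kobayashi distance of an $I_0$-orbit. That orbit therefore accumulates at $q$, so $\Omega$ is the ball. This contradicts rigidity.

Hence $X=Y$ in both cases, and Lemma 2.1 applies. ∎

**Corollary 6.5.** *Let $M$ have a quasi-homogeneous universal cover that is not exceptional after rescaling $r$ to $\pi/2$. Then $T^rM$ is rigid. Every biholomorphism $T^sY\to T^rM$ is induced by a homothety, provided that $s<r_{max}(Y)$ or the universal cover of $Y$ has a cocompact isometry group.*

*Proof.* Lift the map to the universal covers. ∎

## 7. A Grauert tube with two different centers

Let $n\ge2$, and let $\mathbb H^n$ have curvature $-1$, so that $r_{max}(\mathbb H^n)=\pi/2$. By Theorem 6.3, the tube $T^{\pi/3}\mathbb H^n$ is rigid. Let $Y$ be the unit ball of $\mathbb R^n$ with the metric
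$$g_Y=(3+|x|^2)\left(\frac{|dx|^2}{1-|x|^2}+\frac{(x\cdot dx)^2}{(1-|x|^2)^2}\right).$$
The second factor is the Klein metric, so $Y$ is complete. The curvature of the planes through the origin is $-5/9$ at the origin and tends to $-1/4$ at infinity. In particular, $Y$ is not homothetic to $\mathbb H^n$.

**Theorem 7.1.** *The tube $T^{\pi/2}Y$ exists and is biholomorphic to $T^{\pi/3}\mathbb H^n$.*

*Proof.* In the hyperboloid model, $t\gamma'(0)\mapsto\cos t\,\gamma(0)+i\sin t\,\gamma'(0)$ identifies $T^{\pi/3}\mathbb H^n$ with
$$\{(z_0,z'):\ z_0^2-z'\cdot z'=1,\ \ |z_0|^2-|z'|^2>-\tfrac12,\ \ \operatorname{Re}z_0>0\}.$$
The substitution $w=-i\sqrt3\,z'/(1+z_0)$ maps this set biholomorphically onto
$$\mathcal D=\{w\in\mathbb C^n:\varrho(w)>0,\ |w\cdot w|<3\},\qquad\varrho(w)=1-|w|^2+\tfrac18|1-w\cdot w|^2 .$$
Since $\varrho\le0$ where $|w\cdot w|=3$, the domain $\mathcal D$ is the component of $\{\varrho>0\}$ containing $0$.

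**Geodesics of $Y$.** These are central conics, as Appell's central projection of the oscillator suggests. For $k\ge2$ and orthonormal $e_1,e_2$, let
$$x(\theta)=\sqrt{1-2/k}\,\cosh\theta\;e_1+\sqrt{2k-1}\,\sinh\theta\;e_2 .$$
Up to translation of $\theta$, these are exactly the solutions of $x''=x$ that meet $Y$ and satisfy
$$|x'|^2-|x\wedge x'|^2=3+|x|^2.\tag{7.1}$$
Every tangent direction of $Y$ occurs.

By (7.1), arc length satisfies $ds/d\theta=(3+|x|^2)/(1-|x|^2)$. The Clairaut integral is then the constant $|x\wedge x'|$, so these curves are geodesics. With $A_\pm=\cosh\theta\pm k\sinh\theta$, we have
$$1-x\cdot x=\tfrac2kA_+A_-,\qquad e^s=e^{-\theta}A_+/A_- .$$

**Their complexifications.** Write $\theta=\alpha+i\beta$, and put
$$E=1-(k^2-1)\sinh^2\alpha-(k-1)^2\sin^2\beta,\qquad D_k=\{|\beta|<\pi/2,\ E>0\}.$$
Direct calculation gives
$$A_+\overline{A_-}=E-2k\sin^2\beta+ik\sin2\beta,\qquad 1-|x(\theta)|^2=\tfrac2k(E-k\sin^2\beta).$$
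Therefore
$$e^s=\frac{E\cos\beta+i(2k-E)\sin\beta}{e^{\alpha}|A_-|^2},\qquad\varrho(x(\theta))=\frac{E\,(E+4k\cos^2\beta)}{2k^2}.\tag{7.2}$$

The domain $D_k$ is bounded, $A_\pm\ne0$ on it, and $E=0$ on its boundary. By (7.2), $e^s$ maps $D_k$ properly to the right half-plane. The preimage of the positive axis is $D_k\cap\mathbb R$, where $ds/d\theta>0$. So $s$ is a conformal map of $D_k$ onto $\Sigma$.

Every geodesic thus extends holomorphically to $\Sigma$, with values in $\mathcal D$ by (7.2). This defines a real-analytic map
$$\Phi:T^{\pi/2}Y\to\mathcal D,\qquad\Phi(t\gamma'(s))=\gamma(s+it).$$
It is holomorphic on leaves, and it is a local diffeomorphism along the zero section. It suffices to show that $\Phi$ is a diffeomorphism.

**Injectivity.** Off the zero section we may take $\beta>0$. Write $x(\alpha+i\beta)=p+iq$, where
$$p=\cos\beta\;x(\alpha),\qquad q=\sin\beta\;x'(\alpha)\ne0,\qquad x(\alpha)\in Y .$$
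Equation (7.1) becomes
$$|q|^2-\frac{|p\wedge q|^2}{\cos^2\beta}=3\sin^2\beta+|p|^2\tan^2\beta .$$
On $(0,\pi/2)$ the left side is non-increasing in $\beta$, and the right side has positive derivative. So $p+iq$ determines $\beta$ uniquely and smoothly. It then determines $x(\alpha)$ and $x'(\alpha)$, that is, the oriented geodesic and the point on its leaf. Hence $\Phi$ is an injective local diffeomorphism.

**Surjectivity.** Suppose a sequence in the image converges to a point of $\mathcal D$. By (7.2), $\varrho\le3E/k$, and $E\le1$. So along the sequence $k$ is bounded and $E$ is bounded away from zero. A subsequence of the data $(k,e_1,e_2,\theta)$ therefore converges, with limiting $\theta\in D_k$. The image is open and closed in $\mathcal D$, so it equals $\mathcal D$. ∎

**Remarks.**

1. Multiplying $g_Y$ by $4/9$ makes both radii equal to $\pi/3$. The uniqueness assertions of [K1, Theorem 7.6] and [K2, Theorem 4.5] therefore need a hypothesis on the second center. By Theorem 6.4, the tube over $Y$ in Theorem 7.1 has maximal radius.
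2. An exceptional space with $\mathfrak z\ne0$ has planes of curvature $-1$, so $r_{max}=\pi/2$. One with $\mathfrak z=0$ is a line or a hyperbolic space of curvature $-1/4$, and its tube of radius $\pi/2$ is the ball. Thus Theorem 6.3 and Corollary 6.5 contain the rigidity statements of [K1] and [K2], as well as the theorem of [BH] on automorphisms.
3. Finiteness of $r$ is necessary, as $T^\infty\mathbb R^n=\mathbb C^n$ shows.
4. We have not determined which involutions $\iota$ occur in Theorem 6.4. In particular, we do not know whether Theorem 7.1 gives the only rigid tube over a homogeneous space that has a second center.
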